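\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand \z {\mathbf z}
\newcommand \N {\mathbb N}
\newcommand \Z {\mathbb Z}
\newcommand \F {\mathcal F}
\newcommand \B {\mathcal B}
\newcommand \gp {\operatorname{gp}}
\newcommand \supp {\operatorname{supp}}
\newcommand \Tor {\operatorname{Tor}}
\newcommand \sub[1] {\langle #1 \rangle}
\newcommand \cpx[1] {\lVert #1 \rVert}

\begin{document}

\title{Homotopy type of Frobenius complexes of quotient monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Frobenius complexes of an affine monoid are the order complexes of its open intervals.
For a surjection $\varphi : M \to \Lambda$ of affine monoids, we give conditions under which every Frobenius complex of $\Lambda$ splits as a wedge of spaces built from the fibers of $\varphi$.
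This determines the Frobenius complexes of a quotient by one relation, and contains Tounai's theorems on adjoining a root and on gluing.
It also applies to quotients with many relations.
We show that each component of each Frobenius complex is homotopy equivalent to a wedge of spheres for all affine monoids of codimension at most two, in particular for all submonoids of $\N$ with three generators.
The same is proved for generic monoids and for submonoids of $\N$ generated by an arithmetic sequence of any length.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an affine monoid, that is, a finitely generated cancellative commutative monoid whose only unit is $0$.
Divisibility is a partial order on $\Lambda$, and the order complex of the open interval $(0,\lambda)$ is called the Frobenius complex $\F(\lambda;\Lambda)$.
By a theorem of Laudal and Sletsj{\o}e~\cite{LS}, these complexes compute $\Tor^{K[\Lambda]}(K,K)$ for a field $K$, and hence the multi-graded Poincar\'e series of $\Lambda$.

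Their homotopy types are known in few cases.
Monoids with suitable quadratic Gr\"obner bases were studied by shelling in \cite{PRS} and by discrete Morse theory in \cite{HW}.
Clark and Ehrenborg~\cite{CE} treated the submonoids $\sub{a,b}$ and $\sub{a,a+d,\dots,a+(a-1)d}$ of $\N$.
Tounai treated submonoids of $\N^2$ with three generators \cite{T1}, and then the monoid $\Lambda[\rho/r]$ obtained by adjoining an $r$-th part of a reducible element \cite[Theorem~3.1]{T2}.
The most general result of this kind known to us is his theorem on gluing~\cite{T3}.
It says that if $\Lambda$ is obtained from $\Lambda_1\oplus\Lambda_2$ by identifying a reducible element of $\Lambda_1$ with one of $\Lambda_2$, and $\rho$ is their common image, then
\begin{equation}\label{eqn:gluing}
\F(\lambda;\Lambda)\simeq\bigvee_{\lambda_1+\lambda_2+\ell\rho=\lambda}\Sigma^{2\ell}\F\bigl((\lambda_1,\lambda_2);\Lambda_1\oplus\Lambda_2\bigr).
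\end{equation}
Starting from $\N$, gluing produces only complete intersections, so it does not reach a monoid such as $\sub{5,7,9}$.

In this paper we consider a surjection $\varphi:M\to\Lambda$ of affine monoids with $\varphi^{-1}(0)=\{0\}$.
The monoid $M$ need not be a direct sum, and $\varphi$ may impose many relations.
Let $\Phi(\nu)$ and $\Phi^<(\nu)$ be the order complexes of the sets of non-zero $y\in M$ with $\varphi(y)\le\nu$ and $\varphi(y)<\nu$, respectively.
Our main theorem (Theorem~\ref{thm:main}) gives two conditions on these complexes which imply
\[
\F(\lambda;\Lambda)\simeq\Phi^<(\lambda)\vee\bigvee_{0<\beta<\lambda}\Sigma\bigl(\Phi(\beta)*\F(\lambda-\beta;\Lambda)\bigr).
\]
We verify the conditions in several situations, with the following results.
\begin{enumerate}
\item Formula \eqref{eqn:gluing} holds with $\Lambda_1\oplus\Lambda_2$ replaced by any affine monoid $M$, and the two identified elements by any coprime reducible elements of $M$ (Theorem~\ref{thm:one}).
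For $M\subset\N^d$, coprimality just means that the quotient is cancellative.
The main theorems of \cite{T2} and \cite{T3} are special cases, and the extension is strict (Example~\ref{exa:segre}).
\item Every component of every Frobenius complex of $\Lambda$ is homotopy equivalent to a wedge of spheres if $\Lambda$ has codimension at most two, or is generic, or is a numerical semigroup of maximal embedding dimension, or is generated by an arithmetic sequence (Section~\ref{sec:exa}).
The first class contains all submonoids of $\N$ with three generators.
The last class was treated in \cite{CE} for sequences of length $2$ or $a$, and in \cite{T2} for length $3$ and even first term.
\end{enumerate}

The proof is a topological version of Golod's construction of a minimal resolution from a trivial Massey operation \cite{Gol}, in the relative setting of Levin \cite{Lev}; see also \cite{Avr}.
We realize the resolution as a labelled cell complex, in the spirit of \cite{BS}.
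The auxiliary ideal in the main theorem resembles algebraic criteria such as that of \cite{HH}, and the use of proper divisors of a relation to obtain null-homotopies comes from \cite{T2,T3}.
For other wedge decompositions in terms of poset fibers, see \cite{BWW}.
What is new here is the homotopy equivalences.
The resulting formulas for Poincar\'e series are instances of the theory of Golod homomorphisms, and are known for one relation \cite[Proposition~3.3.5]{Avr}, for generic toric rings \cite{GPW}, and for maximal embedding dimension \cite{GOST}.
Such formulas do not by themselves give a splitting of spaces; compare the example of Iriye and Yano \cite{IY} for moment-angle complexes.

Section~\ref{sec:pre} fixes notation and collects the tools.
Section~\ref{sec:main} contains the main theorem and its proof.
In Section~\ref{sec:app} we apply it to Poincar\'e series, to quotients by one relation and to presentations by free monoids.
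Section~\ref{sec:exa} deals with the families listed above.

\section{Preliminaries}\label{sec:pre}

\subsection{Topology}

A \emph{complex} is a space built by attaching finitely many cells one after another, not necessarily in order of dimension.
It has the homotopy type of a finite CW complex, and inclusions of subcomplexes are cofibrations.
We write $CZ\supset Z$ for the cone, $\Sigma$ for the unreduced suspension and $*$ for the join, with $X*\emptyset=X$.
Following \cite{T2}, we put $S^{-1}=\emptyset$ and use a formal symbol $S^{-2}$ with $\Sigma S^{-2}=S^{-1}$.
Reduced Betti numbers over a fixed field $K$ are written $\tilde b_j$, and $\tilde b_j(S^i)=\delta_{ij}$ for all $i\ge-2$.

A \emph{wedge} of complexes is obtained by joining them one after another, each at a single point.
The choice of points does not affect the homotopy type if the summands are connected, and it never affects that of the suspension.
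When a summand is disconnected, our formulas hold for a suitable choice.

The following facts are standard consequences of the gluing lemma for homotopy pushouts.
We often use them without comment.

\begin{lem}\label{lem:top}
\begin{enumerate}
\item Attaching a cone to $X\ne\emptyset$ along a null-homotopic map $W\to X$ gives $X\vee\Sigma W$ up to homotopy. If $W$ is contractible, it gives $X$.
\item Let $X_1,X_2$ be subcomplexes of a complex. If $X_1\cap X_2$ is contractible, then $X_1\cup X_2\simeq X_1\vee X_2$. If $X_2$ is contractible, then $X_1\cup X_2\simeq X_1\cup C(X_1\cap X_2)$.
\item If $A$ and $A'$ are subcomplexes of contractible complexes $X$ and $X'$, then $(A\times X')\cup(X\times A')\simeq A*A'$.
\end{enumerate}
\end{lem}

We call a complex \emph{spherical} if each of its components is contractible or homotopy equivalent to a wedge of spheres.
Wedges, suspensions and joins of spherical complexes are spherical.

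\subsection{Posets}

The order complex of a poset $P$ is denoted by $\cpx P$.
Order-preserving maps $f\le g$ induce homotopic maps.
In particular, $\cpx P$ is contractible if $P$ has a least or a greatest element.
The next lemma is a familiar form of the nerve argument.

\begin{lem}\label{lem:label}
Let the cells of a complex $Y$ be labelled by elements of a finite poset $P$.
Suppose that, for each $p\in P$, the cells with label $\le p$ form a contractible subcomplex $Y_{\le p}$.
Then $Y\simeq\cpx P$.
\end{lem}

\begin{proof}
As each $\cpx{P^{\le p}}$ is contractible, we can construct, cell by cell, a map $f:Y\to\cpx P$ with $f(Y_{\le p})\subset\cpx{P^{\le p}}$ for all $p$.
For a lower set $Q\subset P$, let $Y_Q$ be the union of the cells with label in $Q$.
If $p$ is maximal in $Q$, then $Y_Q$ is the union of $Y_{Q\setminus\{p\}}$ and $Y_{\le p}$, which meet in $Y_{P^{<p}}$.
The complex $\cpx Q$ decomposes in the same way.
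By the gluing lemma and induction on $|Q|$, the map $f:Y_Q\to\cpx Q$ is a homotopy equivalence.
\end{proof}

\subsection{Frobenius complexes}

Let $\Lambda$ be an affine monoid, $\gp(\Lambda)$ its group of differences and $\Lambda_+=\Lambda\setminus\{0\}$.
We write $\nu\le\lambda$ if $\lambda\in\nu+\Lambda$.
Each $\Lambda^{\le\lambda}$ is finite \cite[Proposition~2.5]{T2}, so we may argue by induction on $\lambda$.
An \emph{ideal} is a subset $I$ with $I+\Lambda\subset I$, and $2I$ means $I+I$.
The elements of $2\Lambda_+$ are \emph{reducible}, and the other non-zero elements are \emph{atoms}.

Put $\F(\lambda;\Lambda)=\cpx{(0,\lambda)}$ for $\lambda\neq0$, and $\F(0;\Lambda)=S^{-2}$.
By \cite{LS}, the multi-graded Poincar\'e series is
\[
P_\Lambda(t,\z)=\sum_{i,\lambda}\dim_K\Tor^{K[\Lambda]}_{i,\lambda}(K,K)\,t^i\z^\lambda=\sum_{i,\lambda}\tilde b_{i-2}\bigl(\F(\lambda;\Lambda)\bigr)t^i\z^\lambda .
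\]
We call $\Lambda$ \emph{spherical} if $\F(\lambda;\Lambda)$ is spherical for all $\lambda\ne0$.
In that case a connected $\F(\lambda;\Lambda)$ is homotopy equivalent to a wedge of spheres, and the number of copies of $S^{i-2}$ is the coefficient of $t^i\z^\lambda$ in $P_\Lambda$.
All but finitely many Frobenius complexes are connected, because $\Tor_1$ and $\Tor_2$ are finite-dimensional.

For non-zero $\lambda_1$ and $\lambda_2$, a theorem of Walker \cite[Theorem~5.1(d)]{Wal} gives
\begin{equation}\label{eqn:walker}
\F\bigl((\lambda_1,\lambda_2);\Lambda_1\oplus\Lambda_2\bigr)\approx\Sigma\bigl(\F(\lambda_1;\Lambda_1)*\F(\lambda_2;\Lambda_2)\bigr).
\end{equation}
Hence direct sums of spherical monoids are spherical.
In particular $\N^n$ is spherical, since $\F(1;\N)$ is empty and $\F(j;\N)$ is contractible for $j\ge2$.

\subsection{Fiber complexes}

A \emph{proper surjection} is a surjective homomorphism $\varphi:M\to\Lambda$ of affine monoids with $\varphi^{-1}(0)=\{0\}$.
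Its fibers are antichains, and so they are finite by Dickson's lemma.
For $\nu\in\Lambda$ and an ideal $I$ of $\Lambda$, put
\[
U(\nu;I)=\cpx{\{y\in M\mid\nu\in\varphi(y)+I\}},\qquad \Phi(\nu;I)=U(\nu;I)\cap\cpx{M_+}.
\]
The set defining $U(\nu;I)$ is a finite lower set of $M$.
It contains $0$ if $\nu\in I$, and then $U(\nu;I)$ is contractible.
We omit $I$ when $I=\Lambda$, and write $U^<(\nu)$ and $\Phi^<(\nu)$ when $I=\Lambda_+$.
Since $\varphi$ is surjective, we have for $\nu\ne0$
\begin{equation}\label{eqn:cover}
\Phi(\nu)=\bigcup_{\varphi(m)=\nu}\cpx{(0,m]},\qquad\Phi^<(\nu)=\bigcup_{\varphi(m)=\nu}\F(m;M).
\end{equation}
An element $\beta\in\Lambda_+$ is \emph{critical} if $\Phi(\beta)$ is not contractible.
The set of critical elements is denoted by $\B$.

A point $x=\sum s_iy_i$ of $\cpx M$, with $y_0<\dots<y_r$ and all $s_i>0$, can be viewed as the non-decreasing step function $[0,1)\to M$ which takes the value $y_i$ on a half-open interval of length $s_i$.
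We put $\max x=y_r$.
Pointwise addition of step functions is an associative operation on $\cpx M$.
It is the realization of the order-preserving map $M\times M\to M$, so it is continuous on finite subcomplexes.
Under this operation least values add, and so do greatest values.
Therefore
\begin{equation}\label{eqn:add}
U(\nu;I)+U(\nu';I')\subset U(\nu+\nu';I+I'),\qquad\cpx{M_+}+\cpx M\subset\cpx{M_+}.
\end{equation}

\section{The main theorem}\label{sec:main}

Let $\varphi:M\to\Lambda$ be a proper surjection and $I\subset\Lambda_+$ an ideal of $\Lambda$.
Suppose that for each $\beta\in\B$ we are given a finite CW complex $Z_\beta$ and a map $h_\beta:Z_\beta\to\Phi(\beta;I)$.
We consider two conditions.
\begin{itemize}
\item[(C1)] For each $\beta\in\B$, the composite $Z_\beta\to\Phi(\beta;I)\subset\Phi(\beta)$ is a homotopy equivalence.
\item[(C2)] Let $k\ge2$, let $\beta_1,\dots,\beta_k\in\B$, and put $\nu=\beta_1+\dots+\beta_k$.
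Then every map to $\Phi(\nu;2I)$ from a finite CW complex of dimension at most $\sum_i(\dim Z_{\beta_i}+2)-3$ is null-homotopic in $\Phi(\nu;I)$.
\end{itemize}

\begin{thm}\label{thm:main}
If \textup{(C1)} and \textup{(C2)} hold, then for every $\lambda\in\Lambda_+$
\[
\F(\lambda;\Lambda)\simeq\Phi^<(\lambda)\vee\bigvee_{\beta\in\B,\ \beta<\lambda}\Sigma\bigl(\Phi(\beta)*\F(\lambda-\beta;\Lambda)\bigr).
\]
\end{thm}

Condition (C2) clearly holds if the complexes $\Phi(\nu;I)$ occurring in it are contractible.
Here is another sufficient condition.

\begin{lem}\label{lem:stable}
If $2I\subset\alpha+I$ for some $\alpha\in\Lambda_+$, then \textup{(C2)} holds.
\end{lem}

\begin{proof}
Choose $e\in M$ with $\varphi(e)=\alpha$.
If $y$ is a vertex of $\Phi(\nu;2I)$, then $y+e$ and $e$ are vertices of $\Phi(\nu;I)$.
The inequalities $y\le y+e\ge e$ show that the inclusion is null-homotopic.
\end{proof}

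The proof of Theorem~\ref{thm:main} takes three steps.
We extend the maps $h_\beta$ to words in $\B$, use the extensions to build a model of $\F(\lambda;\Lambda)$, and then split the model.
Note that for $\beta\in\B$ the complex $\Phi(\beta)$ is non-empty.
By (C1), so are $Z_\beta$ and $\Phi(\beta;I)$, and thus $\beta\in I$.

For a word $w=(\beta_1,\dots,\beta_k)$ in $\B$, put $|w|=\beta_1+\dots+\beta_k$.
For $k\ge1$, put
\[
T_w=CZ_{\beta_1}\times[0,1]\times CZ_{\beta_2}\times\dots\times[0,1]\times CZ_{\beta_k},
\]
with coordinates $(z_1,t_2,z_2,\dots,t_k,z_k)$.
Let $T_w^+$ be the subcomplex on which $z_i\in Z_{\beta_i}$ for some $i$ or $t_j=1$ for some $j$.

\begin{prp}\label{prp:massey}
There are maps $h_w:T_w\to U(|w|;I)$ for all non-empty words $w$, which extend the given maps $h_\beta$ and satisfy
\begin{gather}
h_w(T_w^+)\subset\Phi(|w|;I),\label{eqn:outer}\\
h_{w'w''}(\xi',0,\xi'')=h_{w'}(\xi')+h_{w''}(\xi'')\qquad(\xi'\in T_{w'},\ \xi''\in T_{w''}).\label{eqn:massey}
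\end{gather}
\end{prp}

\begin{proof}
We use induction on the length $k$ of $w$.
For $k=1$, the map $h_\beta$ extends over the cone because $U(\beta;I)$ is contractible.

Let $k\ge2$, and let $T_w^0$ be the union of the faces $t_j=0$.
Equation \eqref{eqn:massey} prescribes $h_w$ on each of these faces.
Where two faces meet, both prescriptions give the same sum of three terms, by induction.
So $h_w$ is defined on $T^0_w$, and by \eqref{eqn:add} it takes values in $U(|w|;2I)$.
If $(\xi',0,\xi'')\in T_w^+$, then $\xi'\in T_{w'}^+$ or $\xi''\in T_{w''}^+$.
Hence $h_w$ maps $T_w^0\cap T_w^+$ into $\Phi(|w|;2I)$.

The dimension of $T_w$ is $\sum_i(\dim Z_{\beta_i}+2)-1$.
In each cell of $T_w^0\cap T_w^+$, two different coordinates are confined to subcomplexes of smaller dimension.
So $T_w^0\cap T_w^+$ has dimension at most $\sum_i(\dim Z_{\beta_i}+2)-3$.
By (C2), the restriction of $h_w$ to it is null-homotopic in $\Phi(|w|;I)$, and therefore extends to a map $T_w^+\to\Phi(|w|;I)$.
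The resulting map on $T_w^0\cup T_w^+$ extends to $T_w$, since $U(|w|;I)$ is contractible.
\end{proof}

We now construct a complex $X(\lambda)$ for each $\lambda\in\Lambda$.
We start with $U(\lambda)$, which corresponds to the empty word.
For each of the finitely many non-empty words $w=(\beta_1,\dots,\beta_k)$ with $|w|\le\lambda$, in order of length, we attach
\[
[0,1]\times T_w\times U(\lambda-|w|)\ \ni\ (t_1,z_1,\dots,t_k,z_k;x)
\]
along the faces $t_j=0$, where $1\le j\le k$.
On the face $t_j=0$ the attaching map is
\begin{multline}\label{eqn:attach}
(t_1,z_1,\dots,t_k,z_k;x)\\
\longmapsto\bigl(t_1,z_1,\dots,t_{j-1},z_{j-1};\ h_{(\beta_j,\dots,\beta_k)}(z_j,t_{j+1},\dots,z_k)+x\bigr).
\end{multline}
By \eqref{eqn:massey}, these maps agree where two faces meet.

Every point of $X(\lambda)$ has a unique representative in which no $t_j$ is zero.
Using this representative, we define the \emph{degree} of the point to be $|w|+\varphi(\max x)$.
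We call the point \emph{outer} if some $t_j=1$, or some $z_i\in Z_{\beta_i}$, or $x\in\cpx{M_+}$.
Both notions are constant on the open cells of the product cell structures.
The map \eqref{eqn:attach} does not increase the degree, and by \eqref{eqn:add} and \eqref{eqn:outer} it sends outer points to outer points.

It follows that for $\nu\le\lambda$ the points of degree $\le\nu$ form a subcomplex, which is $X(\nu)$.
The points of degree $<\lambda$ form a subcomplex $X^<(\lambda)$.
The outer points form subcomplexes $Y(\lambda)\subset X(\lambda)$ and $Y^<(\lambda)\subset X^<(\lambda)$.
Outer points have non-zero degree, $X(0)$ is a point, and $Y(0)$ is empty.

Sorting the words by their first letter, we obtain for $\lambda\neq0$
\begin{align*}
X(\lambda)&=U(\lambda)\cup\bigcup_{\beta\in\B,\ \beta\le\lambda}[0,1]\times CZ_\beta\times X(\lambda-\beta),\\
X^<(\lambda)&=U^<(\lambda)\cup\bigcup_{\beta\in\B,\ \beta<\lambda}[0,1]\times CZ_\beta\times X^<(\lambda-\beta).
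\end{align*}
The cylinders are attached at $t_1=0$ by the maps
\begin{gather*}
\mu_\beta:CZ_\beta\times X(\lambda-\beta)\to U(\lambda),\\
\mu_\beta\bigl(z_1,(t_2,z_2,\dots,t_k,z_k;x)\bigr)=h_w(z_1,t_2,\dots,z_k)+x.
\end{gather*}
Thus $X(\lambda)$ and $X^<(\lambda)$ deformation retract to $U(\lambda)$ and $U^<(\lambda)$, and they are contractible.
Put
\begin{align*}
W_\beta(\delta)&=(Z_\beta\times X(\delta))\cup(CZ_\beta\times Y(\delta))&&(\delta\in\Lambda),\\
W^<_\beta(\delta)&=(Z_\beta\times X^<(\delta))\cup(CZ_\beta\times Y^<(\delta))&&(\delta\in\Lambda_+).
\end{align*}
By Lemma~\ref{lem:top}(3),
\begin{equation}\label{eqn:join}
W_\beta(\delta)\simeq Z_\beta*Y(\delta),\qquad W_\beta^<(\delta)\simeq Z_\beta*Y^<(\delta).
\end{equation}
Since $I\subset\Lambda_+$, the inclusions \eqref{eqn:add} and \eqref{eqn:outer} give
\begin{equation}\label{eqn:minimal}
\mu_\beta\bigl(W_\beta(\lambda-\beta)\bigr)\subset\Phi(\lambda;I)\subset\Phi^<(\lambda).
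\end{equation}

The outer part of the cylinder of $\beta$ in $X(\lambda)$ is the union of $[0,1]\times W_\beta(\lambda-\beta)$ and the contractible space $\{1\}\times CZ_\beta\times X(\lambda-\beta)$.
The same description applies to $X^<(\lambda)$.
Consequently, with cones attached by the maps $\mu_\beta$,
\begin{align}
Y(\lambda)&\simeq\Phi(\lambda)\cup\bigcup_{\beta\in\B,\ \beta\le\lambda}CW_\beta(\lambda-\beta),\label{eqn:Y}\\
Y^<(\lambda)&\simeq\Phi^<(\lambda)\cup\bigcup_{\beta\in\B,\ \beta<\lambda}CW^<_\beta(\lambda-\beta).\label{eqn:Yless}
\end{align}

\begin{prp}\label{prp:model}
For $\lambda\in\Lambda_+$, the complex $Y(\lambda)$ is contractible, and $Y^<(\lambda)\simeq\F(\lambda;\Lambda)$.
\end{prp}

\begin{proof}
We prove the first assertion by induction on $\lambda$.
For $\beta<\lambda$, the complex $W_\beta(\lambda-\beta)$ is contractible by \eqref{eqn:join} and the inductive hypothesis.
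So the corresponding cone in \eqref{eqn:Y} does not change the homotopy type.
If $\lambda\notin\B$, this gives $Y(\lambda)\simeq\Phi(\lambda)$, which is contractible.
If $\lambda\in\B$, there remains the cone on $W_\lambda(0)=Z_\lambda$, attached by $h_\lambda$.
Then $Y(\lambda)$ is contractible by (C1).

The degree labels the cells of $Y^<(\lambda)$ by elements of $(0,\lambda)$, and the cells with label $\le\nu$ form $Y(\nu)$.
The second assertion now follows from Lemma~\ref{lem:label}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta\in\B$ and $\beta<\lambda$.
By \eqref{eqn:minimal}, the attaching map in \eqref{eqn:Yless} factors as
\[
W^<_\beta(\lambda-\beta)\hookrightarrow W_\beta(\lambda-\beta)\xrightarrow{\ \mu_\beta\ }\Phi^<(\lambda).
\]
The middle space is contractible by \eqref{eqn:join} and Proposition~\ref{prp:model}.
So all the attaching maps are null-homotopic, and
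\[
\F(\lambda;\Lambda)\simeq Y^<(\lambda)\simeq\Phi^<(\lambda)\vee\bigvee_{\beta\in\B,\ \beta<\lambda}\Sigma W_\beta^<(\lambda-\beta).
\]
Finally, $W_\beta^<(\lambda-\beta)\simeq\Phi(\beta)*\F(\lambda-\beta;\Lambda)$ by \eqref{eqn:join}, (C1) and Proposition~\ref{prp:model}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Poincar\'e series and wedges of spheres}

Let $P_M^\varphi$ be the series obtained from $P_M$ by replacing each $\z^m$ with $\z^{\varphi(m)}$.

\begin{cor}\label{cor:series}
Assume \textup{(C1)} and \textup{(C2)}. Then
\[
P_\Lambda(t,\z)=\frac{P_M^\varphi(t,\z)}{1-\sum_{\beta\in\B}\sum_j\tilde b_j(\Phi(\beta))\,t^{j+2}\z^\beta}.
\]
If all the complexes $\Phi(\lambda)$ and $\Phi^<(\lambda)$ are spherical, then so is $\Lambda$.
\end{cor}

\begin{proof}
For $\lambda\neq0$, the complex $\Phi(\lambda)$ is obtained from $\Phi^<(\lambda)$ by attaching a cone on $\F(m;M)$ for each $m\in\varphi^{-1}(\lambda)$.
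By (C1), the inclusion $\Phi^<(\lambda)\subset\Phi(\lambda)$ is surjective on reduced homology.
Hence
\[
\tilde b_j(\Phi^<(\lambda))=\tilde b_j(\Phi(\lambda))+\sum_{\varphi(m)=\lambda}\tilde b_j(\F(m;M)).
\]
Write the denominator in the statement as $1-Q$.
Theorem~\ref{thm:main} and the K\"unneth formula give $P_\Lambda=P_M^\varphi+Q+Q(P_\Lambda-1)$, which is the required identity.
The last assertion follows from Theorem~\ref{thm:main} by induction on $\lambda$.
\end{proof}

This identity is the one that characterizes Golod homomorphisms.
It fails, for instance, when $M$ is free and $\Lambda$ is a complete intersection of codimension two.
So Theorem~\ref{thm:main} is false without hypotheses.

\subsection{Quotients by one relation}

We call $u,v\in M$ \emph{coprime} if $(u+M)\cap(v+M)=u+v+M$.
Equivalently, $u\le x+v$ implies $u\le x$ for all $x\in M$.
The second form shows that the elements coprime to $v$ are closed under sums and under passing to smaller elements.
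Let $M/(u\sim v)$ be the quotient of $M$ by the congruence generated by $(u,v)$.

\begin{thm}\label{thm:one}
Let $u$ and $v$ be coprime reducible elements of an affine monoid $M$.
Let $\varphi:M\to\Lambda=M/(u\sim v)$ be the projection, and put $\rho=\varphi(u)$.
Then $\Lambda$ is an affine monoid, and for all $\lambda\in\Lambda$
\[
\F(\lambda;\Lambda)\simeq\bigvee_{\substack{m\in M,\ \ell\in\N\\ \varphi(m)+\ell\rho=\lambda}}\Sigma^{2\ell}\F(m;M).
\]
In particular $P_\Lambda=P_M^\varphi/(1-t^2\z^\rho)$, and $\Lambda$ is spherical if $M$ is.
\end{thm}

\begin{lem}\label{lem:string}
Let $m_0,\dots,m_r\in M$ satisfy $m_j+q_j=m_{j-1}+p_j$ for $1\le j\le r$, where $p_j,q_j\in M$ and every $p_i$ is coprime to every $q_j$.
Then $p_j\le m_j$, and
\[
[0,m_j]\cap\bigcup_{i<j}[0,m_i]=[0,m_j-p_j].
\]
\end{lem}

\begin{proof}
Let $y\le m_i$ and $y\le m_j$, where $i<j$.
The elements $p=p_{i+1}+\dots+p_j$ and $q=q_{i+1}+\dots+q_j$ are coprime, and $(m_j-y)+q=(m_i-y)+p$.
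Hence $p_j\le p\le m_j-y$.
This gives one inclusion, and for $y=0$ it gives $p_j\le m_j$.
The other inclusion holds because $m_j-p_j=m_{j-1}-q_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose that $m,m'\in M$ satisfy $m'-m=k(u-v)$ in $\gp(M)$, with $k>0$.
Since $ku$ and $kv$ are coprime, we have $m=x+kv$ and $m'=x+ku$ for some $x\in M$.
It follows that $\Lambda$ is the image of $M$ in $\gp(M)/\Z(u-v)$, and that $\varphi^{-1}(0)=\{0\}$.
So $\Lambda$ is an affine monoid and $\varphi$ is a proper surjection.
It also follows that each fiber is a string $m_0,\dots,m_r$ with $m_j-m_{j-1}=u-v$.
As $v\not\le ku$ and $u\not\le kv$, the fiber of $k\rho$ consists of the elements $iu+(k-i)v$ with $0\le i\le k$.

Apply Lemma~\ref{lem:string} to the fiber of $\nu\ne0$.
In both unions in \eqref{eqn:cover}, the $j$-th term meets the union of the earlier terms in $\cpx{(0,m_j-u]}$.
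This is contractible unless $m_j=u$, which forces $\nu=\rho$.
Hence $\B=\{\rho\}$ and $\Phi(\rho)=\cpx{(0,u]}\sqcup\cpx{(0,v]}\simeq S^0$.
Moreover,
\[
\Phi^<(\rho)=\F(u;M)\sqcup\F(v;M),\qquad\Phi^<(\nu)\simeq\bigvee_{\varphi(m)=\nu}\F(m;M)\quad(\nu\ne0,\rho).
\]

Write $u=\sigma+\sigma'$ and $v=\tau+\tau'$ with non-zero summands.
Let $I$ be the ideal generated by $\varphi(\sigma)$ and $\varphi(\tau)$.
Then $\Phi(\nu;I)$ is the union of the complexes $\cpx{(0,m-\sigma]}$ and $\cpx{(0,m-\tau]}$, where $m$ runs over the elements of $\varphi^{-1}(\nu)$ for which the difference lies in $M$.
Thus $Z_\rho=\{\sigma',\tau'\}$ lies in $\Phi(\rho;I)$ and satisfies (C1).

Let $k\ge2$ and $m_i=iu+(k-i)v$.
By coprimality, $\sigma\not\le m_0$ and $\tau\not\le m_k$.
So $\Phi(k\rho;I)$ is the union of the cones $\cpx{(0,x]}$, where $x$ runs through
\[
m_0-\tau,\quad m_1-\sigma,\quad m_1-\tau,\quad m_2-\sigma,\quad\dots,\quad m_{k-1}-\tau,\quad m_k-\sigma .
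\]
The successive differences are alternately $\sigma'-\tau'$ and $\sigma-\tau$.
By Lemma~\ref{lem:string}, each cone meets the union of the earlier ones in $\cpx{(0,m_i-u]}$ with $1\le i\le k$, or in $\cpx{(0,m_i-\sigma-\tau]}$ with $1\le i\le k-1$.
These upper endpoints are non-zero because $k\ge2$.
So $\Phi(k\rho;I)$ is contractible, and (C2) holds.

Theorem~\ref{thm:main} now gives $\F(\lambda;\Lambda)\simeq\Phi^<(\lambda)\vee\Sigma^2\F(\lambda-\rho;\Lambda)$ if $\rho<\lambda$, and $\F(\lambda;\Lambda)\simeq\Phi^<(\lambda)$ for the other non-zero $\lambda$.
The disjoint union $\Phi^<(\rho)$ is a wedge of $\Sigma^2\F(0;M)=S^0$, $\F(u;M)$ and $\F(v;M)$.
The formula follows by induction on $\lambda$.
\end{proof}

If $M=\Lambda_1\oplus\Lambda_2$, then any $u\in\Lambda_1$ and $v\in\Lambda_2$ are coprime, and we recover \eqref{eqn:gluing}.
Taking $\Lambda_2=\N$ and $v=r$ and using \eqref{eqn:walker}, we recover \cite[Theorem~3.1]{T2}.

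When $u-v$ has infinite order in $\gp(M)$, for example when $M\subset\N^d$ and $u\ne v$, coprimality is necessary for $M/(u\sim v)$ to be cancellative.
Indeed, suppose that the quotient is cancellative and that $x+v=x'+u$.
Then $x$ is joined to $x'=x+v-u$ by a sequence of moves, each replacing a summand $u$ by $v$ or conversely.
This is a walk on $x+\Z(u-v)\cong\Z$, so it contains the step from $x$ to $x'$.
Hence $u\le x$.

\subsection{Presentations by free monoids}\label{subsec:free}

Let $a_1,\dots,a_n$ be the atoms of $\Lambda$, and let $\varphi:\N^n\to\Lambda$ send the unit vector $e_i$ to $a_i$.
For $G\subset\{1,\dots,n\}$, put $a_G=\sum_{i\in G}a_i$.
Consider the simplicial complexes
\[
\Delta(\nu;I)=\{G\mid\nu\in a_G+I\},\qquad\Delta(\nu)=\Delta(\nu;\Lambda).
\]
The second is the squarefree divisor complex of $\nu$; see \cite{BH}.
The map $y\mapsto\sum_{i\in\supp y}e_i\le y$ deformation retracts $\Phi(\nu;I)$ onto the barycentric subdivision of $\Delta(\nu;I)$, for all $I$ at once.
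So we may replace $\Phi$ by $\Delta$ throughout.

\begin{thm}\label{thm:free}
Assume one of the following.
\begin{itemize}
\item[(a)] For each $\beta\in\B$, the complex $\Delta(\beta)$ is homotopy equivalent to a finite CW complex of dimension $d_\beta$.
For all $k\ge2$ and $\beta_1,\dots,\beta_k\in\B$, the complex $\Delta(\beta_1+\dots+\beta_k)$ is $\bigl(\sum_i(d_{\beta_i}+2)-3\bigr)$-connected.
\item[(b)] $2\Lambda_+=a_1+\Lambda_+$.
\end{itemize}
Then \textup{(C1)} and \textup{(C2)} hold with $I=\Lambda_+$, and for every reducible $\lambda$
\[
\F(\lambda;\Lambda)\simeq\Delta(\lambda)\vee\bigvee_{a_G=\lambda}S^{|G|-2}\vee\bigvee_{\beta\in\B,\ \beta<\lambda}\Sigma\bigl(\Delta(\beta)*\F(\lambda-\beta;\Lambda)\bigr).
\]
\end{thm}

\begin{proof}
If $\nu$ is an atom, then $\Delta(\nu)$ is a point.
Let $\nu$ be reducible.
For each $G$ with $a_G=\nu$, put $G^-=G\setminus\{\min G\}$, which is non-empty.
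If $j\notin G^-$ and $G^-\cup\{j\}\in\Delta(\nu)$, then $a_j\le a_{\min G}$, and so $j=\min G$.
Thus $G$ is the only face properly containing $G^-$.
Removing all the pairs $G^-,G$ collapses $\Delta(\nu)$ onto a subcomplex $D(\nu)$, and
\[
\Delta(\nu;2\Lambda_+)\subset D(\nu)\subset\Delta(\nu;\Lambda_+).
\]
The complex $\Delta(\nu;\Lambda_+)$ is obtained from $D(\nu)$ by restoring the faces $G^-$.
The boundary of $G^-$ is contained in the cone $\{\min G\}*\partial G^-$, which lies in $D(\nu)$.
Hence
\[
\Delta(\nu;\Lambda_+)\simeq\Delta(\nu)\vee\bigvee_{a_G=\nu}S^{|G|-2}.
\]

For $\beta\in\B$, let $h_\beta$ be a homotopy equivalence from a finite CW complex $Z_\beta$ to $D(\beta)$, with $\dim Z_\beta=d_\beta$ in case (a).
Then (C1) holds.
In case (a), condition (C2) holds because the inclusion in question factors through $D(\nu)\simeq\Delta(\nu)$.
In case (b), it holds by Lemma~\ref{lem:stable}.
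Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:exa}

We keep the notation of Subsection~\ref{subsec:free}, and begin with a way of checking condition (a).
For $\nu\in\Lambda_+$, let $V_\nu=\varphi^{-1}(\nu)\subset\N^n$ be the set of factorizations of $\nu$.
Put $E_i=\{p\in V_\nu\mid p_i=0\}$.
Following Peeva and Sturmfels \cite{PS1}, we call $V_\nu$ \emph{basic} if no $E_i$ is empty and every one-point subset of $V_\nu$ is one of the $E_i$.

\begin{lem}\label{lem:nerve}
If $\nu$ is critical, then the minimal members of $\{E_1,\dots,E_n\}$ are non-empty proper subsets of $V_\nu$, and they cover $V_\nu$.
If $V_\nu$ is basic, then $|V_\nu|\ge2$ and $\Delta(\nu)\simeq S^{|V_\nu|-2}$.
\end{lem}

\begin{proof}
The complex $\Delta(\nu)$ is the union of the simplices $\supp p$ with $p\in V_\nu$.
By the nerve theorem \cite[Theorem~10.6]{Bj2}, it is homotopy equivalent to the complex of those subsets of $V_\nu$ which are disjoint from some minimal $E_i$.
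This is a cone if some point lies in no minimal $E_i$, and in particular if some $E_i$ is empty.
If $V_\nu$ itself were a minimal member, all $E_i$ would equal $V_\nu$, and $\nu$ would be $0$.
If $V_\nu$ is basic, the nerve is the boundary of the simplex on $V_\nu$.
\end{proof}

\begin{prp}\label{prp:basic}
If $V_\beta$ is basic for all $\beta\in\B$, then condition \textup{(a)} of Theorem~\ref{thm:free} holds, $\Lambda$ is spherical, and
\[
P_\Lambda(t,\z)=\frac{\prod_{i=1}^n(1+t\z^{a_i})}{1-\sum_{\beta\in\B}t^{|V_\beta|}\z^\beta}.
\]
\end{prp}

\begin{proof}
Take $d_\beta=|V_\beta|-2$.
Let $\nu=\beta_1+\dots+\beta_k$ with $\beta_j\in\B$.
We may assume that $\nu$ is critical, since otherwise $\Delta(\nu)$ is contractible.

We claim that addition $V_{\beta_1}\times\dots\times V_{\beta_k}\to V_\nu$ is injective.
Suppose that $r=\sum_jp^{(j)}=\sum_jq^{(j)}$, and that $d=q^{(j)}-p^{(j)}\ne0$ for some $j$.
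Then $r+d$ and $r-d$ both lie in $V_\nu$.
Choose $i$ with $E_i=\{r\}$.
The $i$-th coordinates of $r+d$ and $r-d$ are positive, while that of $r$ is zero.
This is impossible.

Hence $|V_\nu|\ge\prod_j|V_{\beta_j}|\ge\sum_j(d_{\beta_j}+2)$.
As $\Delta(\nu)$ is $(|V_\nu|-3)$-connected, (a) holds.
The rest follows from Theorem~\ref{thm:free} and Corollary~\ref{cor:series}.
\end{proof}

As in \cite{PS1}, we call $\Lambda$ \emph{generic} if the congruence on $\N^n$ defined by $\varphi$ is generated by pairs $(u,v)$ whose supports partition $\{1,\dots,n\}$.
The \emph{codimension} of $\Lambda$ is the rank of the lattice $L=\ker(\Z^n\to\gp(\Lambda))$.
The descriptions of critical fibers in the next two proofs go back, for homology, to \cite{PS1} and \cite{PS2}.
We give direct arguments, because we need the other complexes $\Delta(\nu)$ to be contractible and not only acyclic.

\begin{exa}\label{exa:generic}
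A generic affine monoid satisfies the hypothesis of Proposition~\ref{prp:basic}.
In particular, it is spherical.
\end{exa}

\begin{proof}
We show by induction on $\nu$ that if distinct $p,q\in V_\nu$ vanish at the same coordinate $i$, then $V_\nu$ contains a vector of full support.
If $g=\min(p,q)$ is non-zero, apply the inductive hypothesis to $p-g$ and $q-g$, and add $g$ to the vector obtained.

Suppose that $g=0$.
As $|V_\nu|\ge2$, some generating pair $(u,v)$, in one of its two orders, satisfies $u\le p$.
Put $p'=p-u+v\in V_\nu$.
The support of $v$ contains the complement of $\supp p$, so it contains $i$ and $\supp q$.
Hence $p'\ne q$ and $\min(p',q)\ne0$.
If $p'$ does not have full support, it vanishes at some coordinate in $\supp u$, where $q$ vanishes too.
Then the first case applies to $p'$ and $q$.

If $\nu$ is critical, no vector in $V_\nu$ has full support, for otherwise $\Delta(\nu)$ is a simplex.
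So each $E_i$ has at most one point, and $V_\nu$ is basic by Lemma~\ref{lem:nerve}.
\end{proof}

\begin{exa}\label{exa:codim}
Every affine monoid of codimension at most two is spherical.
In particular, so is every submonoid of $\N$ generated by three elements.
\end{exa}

\begin{proof}
For a non-zero $d\in L$, the positive and negative parts $d^+$ and $d^-$ are coprime in $\N^n$.
They are reducible, because the $a_i$ are distinct atoms.
So $\N^n/(d^+\sim d^-)$, which is the image of $\N^n$ in $\Z^n/\Z d$, is spherical by Theorem~\ref{thm:one}.
This settles codimension one, and in codimension zero we have $\Lambda=\N^n$.

Let $L$ have rank two.
Suppose first that it has a basis $d,d'$ such that
\begin{equation}\label{eqn:imb}
d'_j\le0\quad\text{whenever }d_j\ne0.
\end{equation}
Then $J=\supp(d'^+)$ is disjoint from the supports of $d$ and $d'^-$.
Hence $M=\N^n/(d^+\sim d^-)$ is a direct sum $\N^J\oplus M'$, and the images $u$ and $v$ of $d'^+$ and $d'^-$ lie in different summands.
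They are coprime and reducible, and $\Lambda$ is the image of $M$ in $\gp(M)/\Z(u-v)$.
So $\Lambda$ is spherical by Theorem~\ref{thm:one}.

By Proposition~\ref{prp:basic}, it remains to find such a basis when some critical $\nu$ has a non-basic fiber.
Let $P$ be the convex hull of $V_\nu$.
We call the points of the coset $V_\nu+L$ lattice points.
Then $V_\nu$ is the set of lattice points of $P$, and each $E_i$ is the set of lattice points of a face of $P$.
Among the minimal $E_i$, choose one with the most points and call it $E$.
By Lemma~\ref{lem:nerve}, we have $|E|\ge2$ and $E\neq V_\nu$, and the minimal $E_i$ are proper subsets covering $V_\nu$.
So $P$ is a polygon without interior lattice points, and $E=\{p,p+d,\dots,p+sd\}$ is the set of lattice points of an edge.
Here $s\ge1$ and $d$ is primitive in $L$.

Measure height above this edge in lattice units, and let $S$ be the slice of $P$ at height one.
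A point of $V_\nu\setminus E$ of least height spans with $p$ and $p+d$ a triangle containing no other lattice point.
By Pick's formula, this point lies in $S$.

We claim that an endpoint of $S$ is a lattice point, and that $S$ has length at most $s$ in units of $d$.
If $P$ has height at least two, the relative interior of $S$ contains no lattice point.
Then the lattice point of $S$ found above is an endpoint, and $S$ has length at most one.
If $P$ has height one, then $S$ is a face of $P$, and its endpoints are lattice points.
If it were longer than $s$, its relative interior would contain a lattice point.
The minimal $E_i$ covering this point would be $S\cap V_\nu$, contrary to the choice of $E$.
This proves the claim.

After reversing the order of $E$ if necessary, we have $S\subset[r,r+sd]$ for some $r\in S\cap V_\nu$.
Put $d'=r-p$, so that $d,d'$ is a basis of $L$.
Let $d_j\ne0$.
Then $E_j\ne E$, so $E_j\not\subset E$ by minimality, and $E_j$ contains a point of height at least one.
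For any $x\in E$, the segment from $x$ to this point meets $S$ in a point $y$ with $y_j\le x_j$.
If $d_j>0$, take $x=p$ to get $r_j\le y_j\le p_j$.
If $d_j<0$, take $x=p+sd$ to get $r_j+sd_j\le y_j\le p_j+sd_j$.
In both cases $d'_j\le0$, which is \eqref{eqn:imb}.
\end{proof}

One cannot avoid speaking of components here.
For $M=\N^6$, $u=e_1+e_2+e_3$ and $v=e_4+e_5+e_6$, the complex $\F(\rho;M/(u\sim v))$ is $S^1\sqcup S^1$.

For three generators the answer is explicit.
By Herzog~\cite{Her}, if $\Lambda=\sub{a_1,a_2,a_3}\subset\N$ is not a complete intersection, then it is generic.
The minimal resolution of $K[\Lambda]$ over $K[x_1,x_2,x_3]$ then has three relations, of degrees $b_1,b_2,b_3$, and two second syzygies, of degrees $c_1,c_2$.
The space $\widetilde H_{j-1}(\Delta(\nu);K)$ is the degree $\nu$ part of $\Tor_j^{K[x_1,x_2,x_3]}(K[\Lambda],K)$ \cite{BH}.
So these five degrees are the critical elements, and
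\[
P_\Lambda(t,\z)=\frac{(1+t\z^{a_1})(1+t\z^{a_2})(1+t\z^{a_3})}{1-t^2(\z^{b_1}+\z^{b_2}+\z^{b_3})-t^3(\z^{c_1}+\z^{c_2})}.
\]
For $\Lambda=\sub{5,7,9}$ the degrees are $14,25,27$ and $32,34$.
For instance, $\F(32;\Lambda)\simeq S^1\vee S^1\vee S^1$ and $\F(54;\Lambda)\simeq S^2\vee S^6$.

The next example shows that Theorem~\ref{thm:one} covers more than gluings.

\begin{exa}\label{exa:segre}
Let $e_1,e_2,f_1,f_2,f_3$ be the unit vectors of $\N^5$, and let $M$ be generated by the six vectors $e_i+f_j$.
For $p,q\ge2$, put $u=p(e_1+f_1)$ and $v=q(e_2+f_2)$.
Then Theorem~\ref{thm:one} applies to $\Lambda=M/(u\sim v)$, and $\Lambda$ is spherical.
But $\Lambda$ is not a gluing in the sense of \eqref{eqn:gluing}.
\end{exa}

\begin{proof}
Since $M=\gp(M)\cap\N^5$ and the supports of $u$ and $v$ are disjoint, $u$ and $v$ are coprime.
The monoid $M$ has codimension two, so it is spherical, and hence so is $\Lambda$.

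Suppose that $\Lambda$ is a gluing of $\Lambda_1$ and $\Lambda_2$ along $\rho$.
Its six atoms are then divided between $\Lambda_1$ and $\Lambda_2$, and both receive some.
In $\Lambda$, each of the three elements $e_1+e_2+f_j+f_k$ with $j<k$ has exactly two factorizations, and these have no atom in common.
Let $\nu\neq\rho$ be one of these elements.
If $\nu>\rho$, two factorizations of $\nu$ would share an atom.
So $\nu$ has a unique preimage $(\nu_1,\nu_2)$ in $\Lambda_1\oplus\Lambda_2$.
One of $\nu_1,\nu_2$ has a unique factorization, and that one must be $0$.
Thus the four atoms occurring in $\nu$ lie in the same $\Lambda_i$.
This holds for at least two of the three elements, so all six atoms lie in the same $\Lambda_i$, a contradiction.
\end{proof}

A numerical semigroup with least atom $a_1$ has \emph{maximal embedding dimension} exactly when $2\Lambda_+=a_1+\Lambda_+$.
The monoids of \cite[Theorem~5.1]{CE} are of this kind.
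Such semigroups have quadratic initial ideals, so the methods of \cite{HW} are also relevant to them.

\begin{exa}
If $2\Lambda_+=a_1+\Lambda_+$, then $\Lambda$ is spherical.
\end{exa}

\begin{proof}
By Theorem~\ref{thm:free}, it suffices to show that $D(\nu)$ is spherical for reducible $\nu$.
If $H\in\Delta(\nu;2\Lambda_+)$, then $H\cup\{1\}\in\Delta(\nu;\Lambda_+)$.
This face lies in $D(\nu)$, because no $G^-$ contains $1$.
These faces generate a cone in $D(\nu)$ which contains $\Delta(\nu;2\Lambda_+)$.
The boundary of every face of $D(\nu)$ lies in $\Delta(\nu;2\Lambda_+)$.
So $D(\nu)$ is obtained by attaching cells to a contractible complex along maps into that complex, and it is spherical.
\end{proof}

In the last example $M$ is not free, and there may be infinitely many critical elements.

\begin{exa}
For all positive integers $a$, $d$ and $k$, the monoid $\Lambda=\sub{a,a+d,\dots,a+kd}$ is spherical.
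\end{exa}

\begin{proof}
Dividing by $\gcd(a,d)$ and discarding redundant generators, we may assume that $a$ and $d$ are relatively prime and that either $\Lambda=\N$ or $k<a$.
Assume the latter.
Put $b=a+kd$ and
\[
M=\{(f,g)\in\N^2\mid f+g\in k\N\},\qquad\varphi(f,g)=(fb+ga)/k.
\]
The generator $(j,k-j)$ of $M$ is sent to $a+jd$, so $\varphi:M\to\Lambda$ is a proper surjection.
Its kernel on $\gp(M)$ is generated by $(-a,b)$.
So the fiber of $\nu\ne0$ is a string $m_0,\dots,m_r$ with $m_j-m_{j-1}=(-a,b)$.

The order of $M$ is induced from $\N^2$.
For $x\in\N^2$, put $R(x)=\cpx{\{y\in M_+\mid y\le x\}}$.
Then $R(x)\cap R(x')=R(\min(x,x'))$, and $R(x)$ is a cone if $x\in M_+$.
Every $R(x)$ and every $\F(m;M)$ is the order complex of a rank-selected subposet of a product of two chains.
Such complexes are shellable \cite{Bj1}, and hence spherical.

If $r=0$, then $\Phi(\nu)$ is a cone and $\Phi^<(\nu)=\F(m_0;M)$.
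Let $r\ge1$, and put
\[
x_j=\min(m_{j-1},m_j)=m_{j-1}-(a,0)=m_j-(0,b)\qquad(1\le j\le r).
\]
Write $a=a'+c$, where $a'$ is a positive multiple of $k$ and $0<c\le k$.
Put $b'=a'+kd=b-c$.
Define
\[
A_j=R\bigl(m_j-(a',0)\bigr)\cup R\bigl(m_j-(0,b')\bigr)\subset\F(m_j;M),
\]
where the first term is omitted if $j=r$ and the second if $j=0$.
Each term is a cone.
If both are present, they meet in the cone $R(m_j-(a',b'))$.
So $A_j$ is contractible.

For $i<j$ we have $R(m_i)\cap R(m_j)\subset R(x_j)\cap R(x_{i+1})$, and $R(x_j)\subset A_{j-1}\cap A_j$.
Thus $A_j$ contains every intersection $R(m_i)\cap R(m_j)$ with $i\ne j$.
Put $Z_\nu=A_0\cup\dots\cup A_r$.
By \eqref{eqn:cover}, the complexes $\Phi(\nu)$ and $\Phi^<(\nu)$ are obtained from $Z_\nu$ by gluing in $R(m_j)$ and $\F(m_j;M)$, respectively, along the contractible complexes $A_j$.
So the inclusion $Z_\nu\subset\Phi(\nu)$ is a homotopy equivalence, and $\Phi^<(\nu)\simeq Z_\nu\vee\bigvee_j\F(m_j;M)$.
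Moreover, $A_j$ meets $A_0\cup\dots\cup A_{j-1}$ in $R(x_j)$, which lies in the contractible complex $A_{j-1}$.
Hence $Z_\nu\simeq\bigvee_j\Sigma R(x_j)$.
Therefore all the complexes $\Phi(\nu)$ and $\Phi^<(\nu)$ are spherical.

It remains to choose the ideal.
Put $\alpha=\varphi(a',0)$ and $I=\alpha+\Lambda+\N cd$.
We have $\alpha+cd=\varphi(0,b')=(b'/k)a$.
Given $i\in\N$, write $i=qa+i_0$ with $0\le i_0<a$.
Then
\[
\alpha+cd+id=(b'/k+qd)a+i_0d .
\]
This lies in $\Lambda=\{na+jd\mid0\le j\le kn\}$, because $i_0<a\le b'$.
So $I$ is an ideal of $\Lambda$ contained in $\Lambda_+$.
It contains $\varphi(a',0)$ and $\varphi(0,b')$, so $Z_\nu\subset\Phi(\nu;I)$, and (C1) holds.
Since $2I=\alpha+I$, Lemma~\ref{lem:stable} gives (C2).
By Corollary~\ref{cor:series}, $\Lambda$ is spherical.
\end{proof}

\end{document}
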